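\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\Mmax}{M_{\max}}

\begin{document}

\title{A short proof of the non-abelian GKM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Mare attached a graph to every action of a compact connected Lie
group satisfying the non-abelian GKM conditions, and proved that it determines
the equivariant cohomology algebra. We give a short proof of their theorem in its
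full generality, including the existence of the graph. We never compute the
cohomology of the non-abelian 1-skeleton or of its components. Instead we check
that the relations of the graph imply the classical GKM relations for a maximal
torus.
\end{abstract}

\maketitle

\section{Introduction}

For an equivariantly formal action of a torus $T$ on a compact manifold $M$,
restriction embeds $H^*_T(M)$ into $H^*_T(M^T)$. Chang and Skjelbred \cite{CS}
showed that the image is controlled by the fixed point sets of the subtori of
codimension one. If $M^T$ is finite and these sets consist of points and
2-spheres, the image is cut out by congruences between polynomials, one for each
sphere. This is the theorem of Goresky, Kottwitz, and MacPherson
\cite[Theorem 7.2]{GKM}.

For a compact connected Lie group $G$ of rank $r$, the roles of the fixed point
set and of the 1-skeleton are played by
\[
\Mmax=\{p\in M\mid \rk G_p=r\},\qquad M_{r-1}=\{p\in M\mid \rk G_p\ge r-1\}.
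\]
Brion and Vergne \cite{BV}, see also \cite[Theorem 9]{Br}, described $H^*_G(M)$ by
congruences when $M$ is a multiplicity-free Hamiltonian space. Goertsches and Mare
\cite{GM} treated all smooth actions on compact connected manifolds, orientable or
not, which satisfy the \emph{non-abelian GKM conditions}:
\begin{enumerate}
\item[(i)] The action is equivariantly formal, i.e., $H^*_G(M)$ is a free
$H^*(BG)$-module.
\item[(ii)] There are only finitely many orbits in $\Mmax$.
\item[(iii)] At each $p\in\Mmax$, any two weights of $T_pM$ with respect to a
maximal torus of $G_p$ are linearly independent.
\end{enumerate}
They encoded $M_{r-1}$ in a labeled graph, and their main result
\cite[Theorem 6.2]{GM} identifies $H^*_G(M)$ with an algebra read off from this
graph. Their proof starts from a non-abelian Chang--Skjelbred Lemma, obtained by
comparing depth and Krull dimension (and later generalized by Franz \cite{Fr}). It
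then studies the components of $M_{r-1}$, which may be singular and come in three
types. Their cohomology is handled by a Leray spectral sequence and Mayer--Vietoris
sequences, and the results are assembled by excision.

Our aim is to prove the same theorem, Theorem \ref{thm:main} below, without any of
these steps. The relations of the graph are necessary by homotopy invariance. For
sufficiency, we regard a tuple of the graph algebra as a $G$-equivariant family
of polynomials $f_p$, $p\in\Mmax$, and verify the classical GKM relation on each
component $R$ of the fixed point set of a torus $K$ of dimension $r-1$. There are
two possibilities.
\begin{itemize}
\item The centralizer of $K$ is transitive on $R$. Then the relation is automatic.
\item The set $R\cap\Mmax$ has at most two points. If it has two, then either an
edge of the graph runs from one to the other, or it stops halfway, at a point
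whose isotropy group exchanges them. In both cases the relation of the edge gives
the classical one.
\end{itemize}
Section \ref{sec:abelian} derives what we need about torus actions from the Borel
localization theorem. Section \ref{sec:skeleton} establishes the alternative
above, together with the existence of the graph. Section \ref{sec:graphs} contains
the theorem. No result of \cite{GM} is used.

We close with the origin of the ideas. The passage through
$H^*_G(M)=H^*_T(M)^W$ and centralizers of subtori is the method of \cite{BV},
where it is combined with the classification of multiplicity-free spaces for
groups of rank one. Goertsches and Mare note that the $W$-invariant description
should in principle reduce to theirs, but they compare the two only in examples,
and point to one where the reduction is not apparent \cite[Remark 6.7]{GM}. Our
contribution is a general argument for this reduction which needs no
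classification, not even that of surfaces. The arguments of Section
\ref{sec:abelian} are classical, compare \cite[Theorem 6]{Br}. The use of conjugacy
of maximal tori in Lemma \ref{lem:conj} and the folding of a sphere in Proposition
\ref{prop:edge} go back to \cite[Lemmas 4.8 and 4.10]{GM}. Families of polynomials
on isotropy algebras appear, for tori, in \cite{GSZ}.

\section{Abelian GKM theory}\label{sec:abelian}

Throughout, $G$ and $M$ satisfy (i)--(iii), cohomology has real coefficients, and
$M$ carries a $G$-invariant Riemannian metric. Let $T\subset G$ be any maximal
torus, $W$ its Weyl group, and $S=S(\mft^*)=H^*(BT)$. By a \emph{weight} we mean
the differential of a nontrivial character of $T$. Its kernel is the Lie algebra
of a subtorus of codimension one. We use three standard facts, see
\cite[Chapter III]{Hs}, and for the last two also
\cite[Proposition 1 and Lemma 4]{Br}.
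\begin{enumerate}
\item[(A)] For closed subgroups $H\subset G$ one has
$H^*_G(G/H)=H^*(BH)=S(\mfh^*)^H$, compatibly with inclusions and conjugations.
\item[(B)] $H^*_G(M)=H^*_T(M)^W$ and $H^*_T(M)=S\otimes_{S^W}H^*_G(M)$. So by (i),
$H^*_T(M)$ is free over $S$.
\item[(C)] (Localization) For a subtorus $K\subset T$, the restriction
$H^*_T(M)\to H^*_T(M^K)$ becomes an isomorphism after inverting the weights which
do not vanish on $\mfk$.
\end{enumerate}

If $T\subset H$, then $(\mfg/\mfh)^T=0$. Hence $T$ has isolated fixed points on each
orbit in $\Mmax$, and $M^T$ is finite by (ii). For $p\in M^T$, the space $T_pM$ is
thus a sum of planes rotated by $T$, and (iii) says that the weights of these
\emph{weight planes} are pairwise independent.

\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item[(a)] The restriction $H^*_T(M)\to H^*_T(M^T)=\bigoplus_{p\in M^T}S$ is
injective.
\item[(b)] Let $K\subset T$ be a subtorus of codimension one and $R$ a component of
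$M^K$. Then $R^T\neq\emptyset$. Either $R$ is a point, or it is a surface and
$T_pR$ is a weight plane for each $p\in R^T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The kernel is torsion by (C), and $H^*_T(M)$ is free.

(b) Consider the class on $M^K$ which is $1$ on $R$ and $0$ elsewhere. By (C), its
product with some $s\in S$, $s|_\mfk\ne0$, extends to $M$. The extension is nonzero,
because it restricts to $s|_\mfk\in H^*_K(\{x\})$ for $x\in R$. By (a) it cannot
vanish on $M^T$, so $R^T\ne\emptyset$. For $p\in R^T$, the space $T_pR=(T_pM)^K$ is
the sum of the planes whose weights vanish on $\mfk$, and by (iii) there is at most
one of these.
\end{proof}

We identify $H^*_T(M)$ with its image in $\bigoplus_{p\in M^T}S$.

\begin{prop}\label{prop:abelian}
Let $F=(F_p)\in\bigoplus_{p\in M^T}S$. Assume that $F_p|_\mfk=F_q|_\mfk$ whenever
$K\subset T$ is a subtorus of codimension one and $p,q$ lie in the same component
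of $M^K$. Then $F\in H^*_T(M)$.
\end{prop}

\begin{proof}
By (C), $sF\in H^*_T(M)$ for some product $s$ of weights. Choose $s$ with as few
factors as possible. Suppose that it has a factor $\alpha$, and let $K$ be the
subtorus with Lie algebra $\ker\alpha$.

We claim that $F$ extends to $M^K$. Let $R$ be a two-dimensional component. Each
$p\in R^T$ has an oriented invariant disc neighborhood in $R$, hence a Thom class
$\tau_p\in H^2_T(R)$. After rescaling, $\tau_p$ restricts to $\alpha$ at $p$ and to
$0$ at the other fixed points. Fix $q\in R^T$ and write $F_p=F_q+\alpha u_p$ for
$p\in R^T$. Then $F_q+\sum_p u_p\tau_p$ extends $F$ to $R$. The other components are
points, so the claim follows.

By (C), $s'F\in H^*_T(M)$ for some $s'\in S$ not divisible by $\alpha$. Then
$s'(sF)=s(s'F)$ lies in $\alpha H^*_T(M)$. As $H^*_T(M)$ is free and $\alpha$ is
prime, $sF\in\alpha H^*_T(M)$. Thus $(s/\alpha)F\in H^*_T(M)$, contradicting
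minimality. Hence $s=1$.
\end{proof}

\section{The non-abelian 1-skeleton}\label{sec:skeleton}

\subsection{The components of the 1-skeleton}
Following \cite{GM}, the \emph{components of the 1-skeleton} are the closures of
the connected components of $M_{r-1}\setminus\Mmax$.

By a \emph{pair} $(K,R)$ we mean a torus $K\subset G$ of dimension $r-1$ together
with a component $R$ of $M^K$. It is \emph{essential} if $R\not\subset\Mmax$. The
group $G$ acts on pairs by \emph{conjugation}, $g(K,R)=(gKg^{-1},gR)$. When we study
a single pair, $T$ denotes a maximal torus containing $K$.

\begin{lem}\label{lem:dichotomy}
If $(K,R)$ is not essential, then the centralizer $Z$ of $K$ in $G$ acts
transitively on $R$. If it is essential, then $R$ is a surface, $R\cap\Mmax=R^T$,
and $T_pR\perp T_p(Gp)$ for all $p\in R^T$.
\end{lem}

\begin{proof}
The centralizer of a torus is connected, so $Z$ preserves $R$. For $p\in R^T$, the
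space $T_p(Zp)$ is a $T$-invariant subspace of $T_pR$. By Lemma \ref{lem:fixed}(b),
it is $T_pR$ or $0$. If it is $T_pR$ for some $p$, then $Zp$ is open and closed in
$R$, so $R=Zp\subset\Mmax$.

Otherwise $R$ is a surface and $Z$ fixes $R^T$ pointwise. Let $y\in R\cap\Mmax$. A
maximal torus of $G_y$ containing $K$ is also a maximal torus of $Z$, hence equal to
$zTz^{-1}$ with $z\in Z$. Then $z^{-1}y\in R^T$, so $y\in R^T$. Thus
$R\cap\Mmax=R^T$ is finite, and the pair is essential. Finally, for $p\in R^T$ the
$K$-fixed part of $T_p(Gp)$ is the image of $\mfg^K=\mfz$, which is zero. So
$T_p(Gp)$ is orthogonal to $(T_pM)^K=T_pR$.
\end{proof}

\begin{lem}\label{lem:conj}
\begin{enumerate}
\item[(a)] Let $(K,R)$, $(K',R')$ be pairs, $x\in R\setminus\Mmax$ and
$x'\in R'\cap Gx$. Then $gx=x'$ and $g(K,R)=(K',R')$ for some $g\in G$.
\item[(b)] The map $(K,R)\mapsto GR$ induces a bijection between the conjugacy
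classes of essential pairs and the components of the 1-skeleton. These are finite
in number.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $g$ with $gx=x'$. Both $gKg^{-1}$ and $K'$ are maximal tori of $G_{x'}$,
so we can make them equal by multiplying $g$ by an element of $G_{x'}$. Then $gR$
and $R'$ are both the component of $M^{K'}$ through $x'$.

(b) There are finitely many classes: up to conjugacy $K$ lies in a fixed $T$, and
then an essential pair is determined by a point of $M^T$ and a weight plane there.
The sets $G(R\setminus\Mmax)$ cover $M_{r-1}\setminus\Mmax$, and by (a) those coming
from different classes are disjoint. As $R\setminus\Mmax$ is a connected surface
minus finitely many points, $G(R\setminus\Mmax)$ is connected and has closure $GR$.
In particular it is closed in $M_{r-1}\setminus\Mmax$. So these sets are the
connected components of $M_{r-1}\setminus\Mmax$.
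\end{proof}

\subsection{Adapted geodesic segments}
We recall the remaining notions from \cite[Section 5.1]{GM}.

\begin{dfn}
A component $N$ of the 1-skeleton is of \emph{type (I)} if $N/G$ is a closed interval
and the orbits in $N\cap\Mmax$ are its two endpoints. It is of \emph{type (II)} if
$N/G$ is a closed interval and $N\cap\Mmax$ is a single orbit, which is an endpoint.
It is of \emph{type (III)} if $N/G$ is a circle and $N\cap\Mmax$ is a single orbit.

An injective geodesic segment $\gamma:[0,1]\to M$ with image in $N$ is
\emph{adapted} to $N$ if it starts in $\Mmax$, is perpendicular to the $G$-orbits,
and meets each orbit in $N$ exactly once, except that $G\gamma(0)=G\gamma(1)$ in
type (III). Its pointwise stabilizer is denoted by $G_\gamma$.
\end{dfn}

\begin{prop}\label{prop:edge}
Every component $N$ of the 1-skeleton is of type (I), (II) or (III), and has an
adapted geodesic segment. For any such segment $\gamma$ there is an essential pair
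$(K,R)$ with $GR=N$ and $K\subset G_\gamma$ such that:
\begin{enumerate}
\item[(a)] if $\gamma(1)\in\Mmax$, then $R\cap\Mmax=\{\gamma(0),\gamma(1)\}$;
\item[(b)] if $\gamma(1)\notin\Mmax$, then $R\cap\Mmax=\{\gamma(0),g\gamma(0)\}$ for
some $g\in G_{\gamma(1)}$ normalizing $K$ (possibly $g=e$).
\end{enumerate}
Case (b) occurs exactly in type (II).
\end{prop}

\begin{proof}
Let $(K,R)$ be an essential pair with $GR=N$, and let $p\in R^T$. The surface $R$ is
compact and totally geodesic. Let $\rho$ be the distance from $p$ measured in $R$,
let $d=\max\rho$, and let $c:[0,d]\to R$ be a unit speed minimizing geodesic from
$p$ to a farthest point.

Since $T$ is transitive on the unit circle of $T_pR$, the level sets of $\rho$ are
the orbits $Tc(t)$. In particular $N=Gc([0,d])$. For $0<t<d$ the level set
disconnects $R$, so it is not a point. By Lemma \ref{lem:dichotomy},
\[
R\cap\Mmax=R^T\subset\{p,q\},\qquad\text{where } q=c(d).
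\]
By the same lemma, $c$ starts perpendicularly to $Gp$. It is then perpendicular to
all orbits it meets, because the inner product of a Killing field with $\dot c$ is
constant.

Let $L\supset T$ be the stabilizer of $(K,R)$ in $G$. It acts on $R$ by isometries
and permutes $R\cap\Mmax$. By Lemma \ref{lem:conj}(a), two points of
$R\setminus\Mmax$ on the same $G$-orbit are on the same $L$-orbit.

\emph{Case 1: $L$ fixes $p$.} Then $L$ preserves $\rho$, so the orbits $Gc(t)$ are
pairwise distinct, except that $Gp=Gq$ is possible. Put $\gamma(t)=c(td)$. If
$q\in\Mmax$, then $N$ is of type (I) or (III), and (a) holds. If not, $N$ is of type
(II), and (b) holds with $g=e$.

\emph{Case 2: some $g\in L$ moves $p$.} Then $R\cap\Mmax=\{p,q\}$, and $g$ exchanges
these points. The distance from $q$ in $R$ equals $d-\rho$, as both functions are
$T$-invariant and agree along $c$. So each element of $L$ takes $\rho$ to $\rho$ or to
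$d-\rho$, and $g$ does the latter. Hence $Gc(s)=Gc(t)$ if and only if
$s\in\{t,d-t\}$, and $N$ is of type (II). Put $\gamma(t)=c(td/2)$. As $g$ preserves
the level set $Tc(d/2)$, we can multiply it by an element of $T$ so that it fixes
$\gamma(1)$. This gives (b).

In both cases $\gamma$ is adapted to $N$. It remains to see that every adapted
segment $\gamma'$ arises in this way. By the slice theorem,
$G_{\gamma'(t)}=G_{\gamma'}$ for small $t>0$, and these points lie in
$N\setminus\Mmax$. So a maximal torus $K$ of $G_{\gamma'}$ has dimension $r-1$, and
$\gamma'$ lies in the surface $R$ of an essential pair $(K,R)$, with $GR=N$ by Lemma
\ref{lem:conj}. Apply the construction to this pair and to
$p=\gamma'(0)\in R\cap\Mmax=R^T$. Rotating $c$ by $T$, we may assume that $\gamma$
and $\gamma'$ start in the same direction. Both meet every orbit in $N$, and neither
meets an orbit twice on $[0,1)$. So neither is a proper initial piece of the other,
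and $\gamma'=\gamma$.
\end{proof}

\section{Non-abelian GKM graphs}\label{sec:graphs}

\subsection{The graph and its algebra}
Choose an adapted geodesic segment $\gamma_N$ for each component $N$ of the
1-skeleton, and a representative $p_A$ of each orbit $A\subset\Mmax$. The
\emph{non-abelian GKM graph} \cite[Section 6.2]{GM} consists of the following data.
\begin{itemize}
\item A circle for each orbit $A$. It contains a dot for $p_A$ and a dot for each
other endpoint $a\in A$ of a segment $\gamma_N$. An arrow labeled $\Ad_h$, where
$a=hp_A$, leads from $p_A$ to $a$.
\item A star for each endpoint $\gamma_N(1)\notin\Mmax$. Dots and stars are labeled
with their isotropy groups.
\item An edge for each $N$, joining $\gamma_N(0)$ to $\gamma_N(1)$ and labeled
$G_{\gamma_N}$.
\end{itemize}

Consider a tuple $(f_A)\in\bigoplus_A S(\mfg_{p_A}^*)^{G_{p_A}}=H^*_G(\Mmax)$. For
$p=hp_A$ put $f_p=f_A\circ\Ad_h^{-1}\in S(\mfg_p^*)$. If $p$ is a dot, this is $f_A$
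transported along the arrow. But the formula makes sense for all $p\in\Mmax$, does
not depend on $h$, and gives
\begin{equation}\label{eq:equiv}
f_{gp}(\Ad_gX)=f_p(X)\qquad (g\in G,\ p\in\Mmax,\ X\in\mfg_p).
\end{equation}
The \emph{algebra of the graph} \cite[Section 6.3]{GM} is the
$S(\mfg^*)^G$-subalgebra of those tuples which satisfy, for each $\gamma=\gamma_N$,
\begin{align}
f_{\gamma(0)}|_{\mfg_\gamma}&=f_{\gamma(1)}|_{\mfg_\gamma}
 &&\text{if $\gamma(1)$ is a dot,}\label{eq:dot}\\
f_{\gamma(0)}|_{\mfg_\gamma}&=u|_{\mfg_\gamma}\ \text{ for some }
 u\in S(\mfg_{\gamma(1)}^*)^{G_{\gamma(1)}}
 &&\text{if $\gamma(1)$ is a star.}\label{eq:star}
\end{align}

\subsection{The non-abelian GKM theorem}

\begin{thm}[Goertsches--Mare]\label{thm:main}
Let a compact connected Lie group $G$ act on a compact connected manifold $M$,
subject to the conditions (i)--(iii). For any choices made above, restriction to
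$\Mmax$ is an isomorphism of graded $S(\mfg^*)^G$-algebras from $H^*_G(M)$ onto the
algebra of the non-abelian GKM graph.
\end{thm}

\begin{proof}
For $\omega\in H^*_G(M)$ and $x\in M$, let
$\omega_x\in H^*_G(Gx)=S(\mfg_x^*)^{G_x}$ be the restriction of $\omega$. By (A), the
$\omega_x$ obey the rule \eqref{eq:equiv}, and the image of $\omega$ in
$H^*_T(M^T)$ is $(\omega_p|_\mft)_{p\in M^T}$. So restriction to $\Mmax$ is injective,
by (B) and Lemma \ref{lem:fixed}(a).

\emph{The relations are necessary.} If a closed subgroup $H$ fixes a path $\gamma$
pointwise, then the maps $G/H\to M$, $gH\mapsto g\gamma(t)$, form an equivariant
homotopy. Pulling back $\omega$, we obtain
\begin{equation}\label{eq:path}
\omega_{\gamma(0)}|_\mfh=\omega_{\gamma(1)}|_\mfh.
\end{equation}
For $H=G_\gamma$ this is \eqref{eq:dot}, or \eqref{eq:star} with
$u=\omega_{\gamma(1)}$.

\emph{The relations are sufficient.} Let $(f_A)$ satisfy them. We claim that for
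every pair $(K,R)$,
\begin{equation}\label{eq:key}
f_p|_\mfk=f_q|_\mfk\qquad\text{for all } p,q\in R\cap\Mmax.
\end{equation}
If the pair is not essential, then $q=zp$ with $z$ centralizing $K$, by Lemma
\ref{lem:dichotomy}, and \eqref{eq:key} follows from \eqref{eq:equiv}. Now let the
pair be essential. By \eqref{eq:equiv}, the claim depends only on its conjugacy
class. By Lemma \ref{lem:conj}(b) we may therefore assume that it is the pair
given by Proposition \ref{prop:edge} for some $\gamma=\gamma_N$. In particular
$\mfk\subset\mfg_\gamma$. If $\gamma(1)$ is a dot, \eqref{eq:key} is the restriction
of \eqref{eq:dot} to $\mfk$. If $\gamma(1)$ is a star, then $R\cap\Mmax=\{p,gp\}$,
where $p=\gamma(0)$ and $g\in G_{\gamma(1)}$ normalizes $K$. For $X\in\mfk$, by
\eqref{eq:equiv}, \eqref{eq:star} and the invariance of $u$,
\[
f_{gp}(X)=f_p(\Ad_g^{-1}X)=u(\Ad_g^{-1}X)=u(X)=f_p(X).
\]
This proves the claim.

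Fix a maximal torus $T$. By \eqref{eq:key} and Proposition \ref{prop:abelian}, the
tuple $(f_p|_\mft)_{p\in M^T}$ lies in $H^*_T(M)$. By \eqref{eq:equiv} it is
$W$-invariant, so by (B) it comes from a class $\omega\in H^*_G(M)$. Finally, let
$p\in\Mmax$ and $X\in\mfg_p$. Then $X$ is tangent to a maximal torus of $G_p$, which
has the form $g^{-1}Tg$. Thus $gp\in M^T$ and $\Ad_gX\in\mft$, and
\[
\omega_p(X)=\omega_{gp}(\Ad_gX)=f_{gp}(\Ad_gX)=f_p(X).
\]
So $\omega$ restricts to $(f_A)$.
\end{proof}

\begin{rem}\label{rem:one}
The relations \eqref{eq:key} are necessary by \eqref{eq:path}, and the proof shows
that it suffices to impose them for one essential pair in each conjugacy class.
Each edge, including an edge ending in a star, can thus be replaced by at most one
congruence modulo a weight. If $R\cap\Mmax$ is a single point, the edge can be
omitted.
\end{rem}

\begin{ex}
Let $G=\SU(3)\subset G_2$ act on the adjoint orbit of $G_2$ through a long root $p$.
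This is the example of \cite[Remark 6.7]{GM} mentioned in the introduction. The
$T$-fixed points are the six long roots, $W$ permutes them simply transitively, and
any two are joined by an invariant sphere. Nine of the fifteen spheres have a root
of $\SU(3)$ as their weight. They are homogeneous under the corresponding
centralizer and give no relation. The other six are permuted transitively by $W$.
One of them joins $p$ to $wp$, where $w$ is the rotation by $2\pi/3$. If $\alpha$ is
its weight, a short root, then Remark \ref{rem:one} gives
\[
H^*_G(M)\simeq\{f\in S(\mft^*)\mid \alpha\text{ divides } f-f\circ w^{-1}\},
\]
in agreement with \cite[Example 6.6]{GM}.
\end{ex}

\end{document}
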